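\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Fil}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

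\begin{document}

\title[Sub-Riemannian balls: inner uniformity and heat kernels]{Sub-Riemannian balls: inner uniformity, heat kernels, and the boundary Harnack principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small metric balls in real-analytic sub-Riemannian manifolds of step two, and all balls in Carnot groups of step two, are inner uniform domains. Applications include two-sided Dirichlet heat kernel estimates and the scale-invariant boundary Harnack principle. We then show that all these properties fail for balls in the Engel group, and in Carnot groups of any prescribed higher step. In particular, Carnot--Carath\'eodory balls need not be uniform domains, which answers an open question. Uniformity and the Sobolev extension property can fail already in step two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

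Let $B\subset\R^{n}$ be a Euclidean ball. The Laplacian on $B$ is understood up to the boundary and at all scales. In the language of potential theory, two positive harmonic functions vanishing near a boundary point decay there at the same rate. In the language of probability, the transition density of Brownian motion killed outside $B$ has matching upper and lower Gaussian bounds, with boundary factors given by the ground state. In the language of Dirichlet forms, the Neumann form on $B$ satisfies a scale-invariant Poincar\'e inequality.

These three facts have a common geometric cause. The ball is a \emph{uniform domain}: any two points can be joined by a curve which has length comparable to their distance and which keeps well away from the boundary. Gyrya and Saloff-Coste \cite{GSC} and Lierl and Saloff-Coste \cite{LSC1,LSC2} proved all three facts for domains in a Dirichlet space with volume doubling and a Poincar\'e inequality. They only need the domain to be \emph{inner uniform}, which is the same condition with distances measured inside the domain.

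Our aim is to decide whether sub-Riemannian balls have these properties. Small deviations of a hypoelliptic diffusion are governed by the Dirichlet problem in a metric ball. For this reason Carfagnini, Gordina and Teplyaev \cite[Section 4]{CGT} ask how regular such balls are. They record as an open question whether balls in Carnot groups of step greater than two are uniform, and note that without an answer the results of \cite{GSC} are not available. Balls are known to be uniform in the Heisenberg group, by Vodop'yanov and Greshnov \cite{VG}, and in a class of step two groups containing the Heisenberg groups, by Greshnov \cite{Gr}. For other uniform domains in Carnot groups and their applications we refer to \cite{CT,CG,GN,MoMo}. Rajala \cite{Ra} showed that every bounded domain can be approximated by uniform ones.

We give the following answer.
\begin{enumerate}
\item In \emph{every} Carnot group of step two, balls are inner uniform. So are small balls, with a constant independent of the radius, in every real-analytic manifold of step two and in every smooth contact manifold (Theorem~\ref{t.step2}).
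\item In each step greater than two there are Carnot groups, starting with the Engel group, whose balls are not inner uniform. For these balls all three facts above are false (Theorem~\ref{t.step3}).
\item The word ``inner'' cannot be removed from (1). Balls fail to be uniform in a five-dimensional Carnot group of step two and in a three-dimensional contact Lie group (Theorems~\ref{t.nonuniform} and~\ref{t.sol}).
\end{enumerate}
The theorem of \cite{Gr} is quoted in \cite{CGT} for step two Carnot groups in general. By (3) it does not hold in that generality, and (1) is the statement that replaces it.

Section~\ref{s.prelim} contains the definitions, the results we quote, and a metric criterion for inner uniformity of a ball.

Section~\ref{s.step2} treats step two. There the distance is Lipschitz in coordinates, by Agrachev and Lee \cite{AL}, and in the analytic case it is semiconcave in horizontal directions, by Badreddine and Rifford \cite{BR}; see also \cite{DLZ}. We need versions of these facts that are uniform in the scale, and we prove them in Appendix~\ref{s.appendix}. The new step is topological: the directions along which one can leave a curve and enter deep into the ball form a connected set. A Euclidean model for this situation is the complement of a convex set, which is inner uniform by \cite{GSC}.

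In Section~\ref{s.step3} we show that near one boundary point the Engel ball is cut by a wall with a single narrow window. At scale $r$ the window has width at most of order $r^{3/2}$. This point is reached by two minimizers, and so it belongs to the Maxwell set described by Ardentov and Sachkov \cite{AS}. We do not use their description. We rely instead on a calibration of the kind familiar from Hamilton--Jacobi theory on these groups, see \cite{BM}. The point is not abnormal, so the phenomenon differs from the loss of semiconcavity found in \cite{MM}.

Section~\ref{s.uniform} deals with uniformity and Sobolev extensions.

\section{Preliminaries and general results}\label{s.prelim}

\subsection{Setting and basic definitions}
Let $M$ be a connected $n$-dimensional manifold with smooth vector fields $X_{1},\dots,X_{m}$, $m\geqslant2$, satisfying H\"ormander's condition. A horizontal curve solves $\dot\gamma=\sum v_{i}X_{i}(\gamma)$ for a control $v\in L^{1}([0,1];\R^{m})$. The Carnot--Carath\'eodory distance $d$ is the infimum of $\|v\|_{1}$ over controls joining two given points. We assume that $(M,d)$ is complete, hence geodesic. Balls $B_{r}(q)$ are open, and all curves are horizontal unless stated otherwise. Our general reference is \cite{ABB}.

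\begin{notation}
We write $q\cdot v$ for the endpoint of the curve that starts at $q$ and has control $v$, and we set $\bar v:=\int_{0}^{1}v\,dt\in\R^{m}$. Vectors in $\R^{m}$ are identified with constant controls. For a domain $\Ucal$ we set $\rho_{\Ucal}(q):=d(q,\Ucal^{c})$. The \emph{inner distance} $d_{\Ucal}$ is the infimum of lengths of connecting curves in $\Ucal$.
\end{notation}

\begin{definition}[Uniform and inner uniform domains]
A domain $\Ucal$ is \emph{$A$-inner uniform} if any $q_{1},q_{2}\in\Ucal$ are joined by a curve $\gamma$ in $\Ucal$ of length at most $A\,d_{\Ucal}(q_{1},q_{2})$ such that, for each $q\in\gamma$, the shorter of the two arcs of $\gamma$ determined by $q$ has length at most $A\rho_{\Ucal}(q)$. It is \emph{uniform} if this holds for some $A$ with $d$ in place of $d_{\Ucal}$. It is \emph{quasiconvex} if $d_{\Ucal}\leqslant Ad$ for some $A$.
\end{definition}

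Thus a domain is uniform if and only if it is inner uniform and quasiconvex. In doubling spaces this definition is equivalent to the variant that uses distances to the endpoints instead of lengths of arcs, see \cite[Proposition 3.3]{GSC}.

\subsection{Carnot groups and heat kernels}
Let $\G$ be a Carnot group with identity $e$, stratified Lie algebra $V_{1}\oplus\dots\oplus V_{k}$, dilations $\delta_{r}$, homogeneous dimension $Q$ and Haar measure $\mu$. We always fix an inner product on $V_{1}$ and take $X_{1},\dots,X_{m}$ to be a left-invariant orthonormal frame. Any two balls differ by a translation and a dilation, so it is enough to study one of them.

Let $\nabla=(X_{1},\dots,X_{m})$, let $g_{t}$ be the diffusion generated by $\sum X_{i}^{2}$, and let $p_{t}$ be its heat kernel. For a ball $B$ we denote the exit time by $\tau_{B}$, the Dirichlet heat kernel by $p_{t}^{B}$, and the Green function by $\mathcal{G}^{B}=\int_{0}^{\infty}p_{t}^{B}dt$. The kernel $p_{t}^{B}$ is continuous and positive in $B$. We denote the first Dirichlet eigenvalue by $\lambda_{1}$ and the positive ground state by $\varphi_{1}$. When $Q>2$, the Gaussian upper bound \cite[Chapter IV]{VSC} gives
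\begin{equation}\label{e.gauss}
p_{t}^{B}(q,q')\leqslant Ct^{-Q/2}e^{-d(q,q')^{2}/Ct}\leqslant C'd(q,q')^{-Q},\qquad \mathcal{G}^{B}(q,q')\leqslant C'd(q,q')^{2-Q}.
\end{equation}

We now state the three properties from the introduction for $B=B_{r}(o)$. Let $\widetilde B$ be the completion of $(B,d_{B})$, and let $D_{s}(\zeta):=\{q\in B: d_{B}(\zeta,q)<s\}$ for $\zeta\in\widetilde B$. For $q\in B$ let $q_{s}$ be the point at distance $\min\{s,d(q,o)\}$ from $q$ on a geodesic from $q$ to $o$. Set
\[
\Phi_{t}(q):=s^{-Q/2}\,\frac{\varphi_{1}(q)}{\varphi_{1}(q_{s})},\qquad\text{where } s=\min\{\sqrt t,r\}.
\]

\begin{definition}\label{d.properties}
Each of the following properties asserts the existence of constants $C,K\geqslant1$ for which the stated inequality holds.

(HK) \emph{Heat kernel estimates.} For all $t>0$ and $q,q'\in B$,
\[
C^{-1}e^{-Cd_{B}(q,q')^{2}/t}\leqslant\frac{e^{\lambda_{1}t}p_{t}^{B}(q,q')}{\Phi_{t}(q)\Phi_{t}(q')}\leqslant Ce^{-d_{B}(q,q')^{2}/Ct}.
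\]

(BH) \emph{Scale-invariant boundary Harnack principle.} Let $\zeta\in\widetilde B\setminus B$ and $s<r/C$. If $u_{1},u_{2}$ are positive harmonic functions in $D_{Ks}(\zeta)$ with weak zero boundary values along the boundary of $B$, then
\[
u_{1}(q)u_{2}(q')\leqslant Cu_{1}(q')u_{2}(q)\quad\text{for all }q,q'\in D_{s}(\zeta).
\]

(PI) \emph{Poincar\'e inequality for the Neumann form.} For $q\in B$, $s>0$ and $u\in W^{1,2}(B)$,
\[
\inf_{c\in\R}\int_{D_{s}(q)}|u-c|^{2}d\mu\leqslant Cs^{2}\int_{D_{Ks}(q)}|\nabla u|^{2}d\mu.
\]
\end{definition}

Carnot groups satisfy volume doubling and the Poincar\'e inequality. The next statement is therefore a special case of \cite[Section 7]{LSC2} for (HK), of \cite{LSC1} for (BH), and of \cite[Theorem 3.10]{GSC} for (PI).

\begin{theorem}[Gyrya--Saloff-Coste, Lierl--Saloff-Coste]\label{t.quoted}
If a ball in a Carnot group is inner uniform, then it satisfies {\rm(HK)}, {\rm(BH)} and {\rm(PI)}.
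\end{theorem}

\begin{definition}[Retracts]
A Carnot group $\G$ \emph{retracts onto} a Carnot group $\G'$ if there are $1$-Lipschitz homomorphisms $\iota:\G'\to\G$ and $\pi:\G\to\G'$ which commute with dilations and satisfy $\pi\circ\iota=\operatorname{Id}$.
\end{definition}

In this case $\iota$ is an isometric embedding, and on first layers $\pi$ is the orthogonal projection. We identify $\G'$ with $\iota(\G')$.

\subsection{A criterion for inner uniformity of a ball}

\begin{lemma}\label{l.criterion}
Let $B=B_{1}(o)$ be a ball in a geodesic space, and let $f=d(o,\cdot)$. Suppose that there are constants $r_{1}\in(0,1/8]$, $K$ and $n_{0}$ such that the following holds for all $r\leqslant r_{1}$.
\begin{enumerate}
\item For $q\in B$, every $r/4$-separated subset of $B_{Kr}(q)$ has at most $n_{0}$ points.
\item If $q_{1},q_{2}\in\{1/2\leqslant f\leqslant1-r\}$ and $d_{B}(q_{1},q_{2})<4r$, then $q_{1}$ and $q_{2}$ belong to a connected set $\Sigma\subset B_{Kr}(q_{1})$ on which $\rho_{B}\geqslant r$.
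\end{enumerate}
Then $B$ is $A$-inner uniform, with $A$ depending only on $r_{1}$ and $n_{0}$.
\end{lemma}

\begin{proof}
We have $\rho_{B}\geqslant1-f$. Hence $\rho_{B}\geqslant s$ at arclength $s$ along any geodesic from a point of $B$ to $o$. Let $q_{1},q_{2}\in B$ be distinct and let $r=d_{B}(q_{1},q_{2})$. If $r>r_{1}$, we join both points to $o$ by geodesics, of total length at most $2r/r_{1}$. If $r\leqslant r_{1}$ and $f(q_{i})\leqslant3/4$ for some $i$, we use a geodesic from $q_{1}$ to $q_{2}$, along which $\rho_{B}\geqslant1/8\geqslant r$.

In the remaining case we move each $q_{i}$ a distance $r$ along a geodesic towards $o$. The new points $q_{1}',q_{2}'$ satisfy the hypothesis of (2); let $\Sigma$ be the corresponding set. The balls of radius $r/4$ around a maximal $r/4$-separated subset of $\Sigma$ cover $\Sigma$. As $\Sigma$ is connected, some chain of distinct such balls, with consecutive ones intersecting, leads from $q_{1}'$ to $q_{2}'$. Passing through the centers we obtain a curve of length at most $n_{0}r/2$ on which $\rho_{B}\geqslant3r/4$. Together with the two initial geodesic segments it forms the required curve.
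\end{proof}

\section{Balls in step two}\label{s.step2}

The main result of this section is Theorem~\ref{t.step2}. It is a local statement, and it allows abnormal minimizers and distributions of non-constant rank.

\begin{assumption}\label{a.step2}
The vectors $X_{i}(o)$ and $[X_{i},X_{j}](o)$ span $T_{o}M$. In a neighborhood of $o$, either the fields $X_{i}$ are real-analytic, or they form a frame of a contact distribution.
\end{assumption}

\begin{theorem}[Inner uniformity in step two]\label{t.step2}
Under Assumption~\ref{a.step2} there are $A$ and $r_{0}>0$ such that $B_{r}(o)$ is $A$-inner uniform for every $r\leqslant r_{0}$. In particular, every ball in a Carnot group of step two is inner uniform.
\end{theorem}

\subsection{Approximate dilations}\label{s.rescale}
Choose coordinates $q=(q',q'')\in\R^{n'}\times\R^{n-n'}$ centered at $o$, analytic in the analytic case, in which the vectors $X_{i}(o)$ span $\R^{n'}\times\{0\}$. Write $X_{i}=a_{i}\cdot\partial_{q'}+b_{i}\cdot\partial_{q''}$, so that $b_{i}(0)=0$. Let $\delta_{\varepsilon}q=(\varepsilon q',\varepsilon^{2}q'')$ and
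\[
X_{i}^{\varepsilon}:=\varepsilon(\delta_{1/\varepsilon})_{*}X_{i}=a_{i}(\delta_{\varepsilon}q)\cdot\partial_{q'}+\varepsilon^{-1}b_{i}(\delta_{\varepsilon}q)\cdot\partial_{q''}.
\]
These fields extend smoothly in $(\varepsilon,q)$ across $\varepsilon=0$, and analytically in the analytic case. The limit is $X_{i}^{0}=a_{i}(0)\cdot\partial_{q'}+(\partial_{q'}b_{i}(0)q')\cdot\partial_{q''}$. The bracket $[X_{i}^{0},X_{j}^{0}]$ is constant and equals the $q''$-component of $[X_{i},X_{j}](o)$. Hence the limit fields and their first brackets span $\R^{n}$ at every point.

Fix a Euclidean ball $\Omega$ and $\varepsilon_{0}>0$ such that, for $0\leqslant\varepsilon\leqslant\varepsilon_{0}$, all $X^{\varepsilon}$-trajectories from $0$ with $\|v\|_{1}\leqslant5$ stay in a fixed compact subset of $\Omega$. Until the end of the proof of Theorem~\ref{t.step2}, and in Appendix~\ref{s.appendix}, we work with the fields $X_{i}^{\varepsilon}$ and drop the superscript. Distances are then multiplied by $1/\varepsilon$, and $B_{\varepsilon}(o)$ becomes $B=B_{1}(0)$. \emph{All constants are independent of $\varepsilon$}, and $\varepsilon_{0}$ may be decreased finitely many times. By continuity in $\varepsilon$, every covector $\lambda$ at a point of $\Omega$ satisfies
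\begin{equation}\label{e.span}
|\lambda|\leqslant C\sum_{i}|\lambda X_{i}|+C\sum_{i,j}|\lambda[X_{i},X_{j}]|.
\end{equation}
The derivatives of the fields are uniformly bounded on $\Omega$, so the usual commutator construction \cite[Proposition 1.1]{NSW} gives
\begin{equation}\label{e.ballbox}
d(q_{1},q_{2})\leqslant C|q_{1}-q_{2}|^{1/2}\quad\text{for }q_{1}\in B_{3}(0),\ |q_{1}-q_{2}|\leqslant C^{-1}.
\end{equation}

Set $f=d(0,\cdot)$, $F=f^{2}/2$ and $S=\{1/4\leqslant f\leqslant2\}$. The next proposition is proved in Appendix~\ref{s.appendix}.

\begin{proposition}[Regularity of the distance]\label{p.regularity}
There are $C_{0},c_{0}>0$ such that the following holds for $0<\varepsilon\leqslant\varepsilon_{0}$.
\begin{enumerate}
\item On $\{f<3\}$ the function $F$ is locally $C_{0}$-Lipschitz for the Euclidean distance.
\item If $q\in S$ and $0\leqslant s\leqslant c_{0}$, then $F(\delta_{e^{-s}}q)\leqslant F(q)-c_{0}s$.
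\item For each $q\in S$ there is a unit vector $\nu\in\R^{m}$ such that
\[
F(q\cdot v)\leqslant F(q)+f(q)\langle\nu,\bar v\rangle+C_{0}\|v\|_{1}^{2}\quad\text{whenever }\|v\|_{1}<c_{0}.
\]
\end{enumerate}
\end{proposition}

\subsection{Outer normals and inner uniformity}
The vector $\nu$ in (3) is the final direction of a minimizer, and it jumps across the cut locus. We enlarge the set of these vectors so that it becomes connected.

\begin{definition}[Outer normals]
For $q\in S$ let $\Ncal(q)$ be the set of unit vectors $\nu\in\R^{m}$ such that
\begin{equation}\label{e.normal}
F(q\cdot v)\leqslant F(q)+C_{0}\|v\|_{1}^{2}\quad\text{whenever }\|v\|_{1}<c_{0}\text{ and }\langle\nu,\bar v\rangle<0.
\end{equation}
\end{definition}

\begin{lemma}\label{l.connected}
If $Z\subset S$ is compact and connected, then $\Gamma=\{(q,\nu):q\in Z,\ \nu\in\Ncal(q)\}$ is compact and connected, and it projects onto $Z$.
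\end{lemma}

\begin{proof}
Each $\Ncal(q)$ is non-empty by Proposition~\ref{p.regularity}(3). For fixed $v$ the condition $\langle\nu,\bar v\rangle<0$ is open in $\nu$, and the inequality in \eqref{e.normal} is closed in $q$. Hence $\Gamma$ is compact.

We claim that $\Ncal(q)$ is connected. Consider
\[
O=\{\bar v:\ \|v\|_{1}<c_{0},\ F(q\cdot v)>F(q)+C_{0}\|v\|_{1}^{2}\}\subset\R^{m}.
\]
This set is open, since both inequalities persist when a small constant is added to $v$. By definition $\Ncal(q)$ consists of the unit vectors $\nu$ with $\langle\nu,\cdot\rangle\geqslant0$ on $O$. If $O$ is empty, then $\Ncal(q)$ is the whole sphere, which is connected as $m\geqslant2$. Otherwise $O$ is not contained in a hyperplane, so $\Ncal(q)$ contains no antipodal pair. Being the trace of a convex cone on the sphere, it then contains the shorter great circle arc between any two of its points. This proves the claim.

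If $\Gamma$ were a disjoint union of two non-empty compact sets, each fiber would lie in one of them, and their projections would disconnect $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.step2}]
We check the hypotheses of Lemma~\ref{l.criterion} for $B$, uniformly in $\varepsilon$. For any fixed $K$ and small $r_{1}$, hypothesis (1) follows from local volume doubling near $o$, see \cite{NSW}.

For hypothesis (2), let $r$ be small and let $q_{1},q_{2}\in\{1/2\leqslant f\leqslant1-r\}$ be joined by a curve $\gamma\subset B$ of length less than $4r$. Put $s_{r}=4C_{0}r^{2}/c_{0}$ and $\tilde q=\delta_{e^{-s_{r}}}q$. By Proposition~\ref{p.regularity}(2) and \eqref{e.ballbox}, for $q\in\gamma$,
\begin{equation}\label{e.push}
F(\tilde q)\leqslant F(q)-4C_{0}r^{2},\qquad d(q,\delta_{e^{-s}}q)\leqslant Cr\quad\text{for }0\leqslant s\leqslant s_{r}.
\end{equation}
In particular $Z=\{\tilde q:q\in\gamma\}$ is a compact connected subset of $S$. By Lemma~\ref{l.connected} the set
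\[
\Sigma_{0}=\{\tilde q\cdot(-r\nu):\ q\in\gamma,\ \nu\in\Ncal(\tilde q)\}
\]
is connected. By concatenating controls, any point at distance less than $r$ from $\tilde q\cdot(-r\nu)$ can be written as $\tilde q\cdot v$ with $\|v\|_{1}<2r$ and $\langle\nu,\bar v\rangle<0$. Then \eqref{e.normal} and \eqref{e.push} give
\[
F(\tilde q\cdot v)\leqslant F(\tilde q)+4C_{0}r^{2}\leqslant F(q)<\tfrac12 .
\]
Thus $\rho_{B}\geqslant r$ on $\Sigma_{0}$.

It remains to attach the endpoints. For $i=1,2$ choose $\nu_{i}\in\Ncal(\tilde q_{i})$ and set
\[
\Sigma_{i}=\{\delta_{e^{-s}}q_{i}:0\leqslant s\leqslant s_{r}\}\cup\{\tilde q_{i}\cdot(-t\nu_{i}):0\leqslant t\leqslant r\}.
\]
This set is connected, contains $q_{i}$ and meets $\Sigma_{0}$. By Proposition~\ref{p.regularity}(2), \eqref{e.normal} and \eqref{e.push} we have $F\leqslant F(q_{i})$ on $\Sigma_{i}$, and so $\rho_{B}\geqslant1-f\geqslant r$ there. Finally, $\Sigma=\Sigma_{0}\cup\Sigma_{1}\cup\Sigma_{2}$ lies in $B_{(C+6)r}(q_{1})$ by \eqref{e.push}.
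\end{proof}

\subsection{Heat kernels and exit times}

\begin{corollary}\label{c.step2}
Every ball $B=B_{r}(o)$ in a Carnot group of step two satisfies {\rm(HK)}, {\rm(BH)} and {\rm(PI)}. Moreover, for all $q\in B$ and $t>0$, with $s=\min\{\sqrt t,r\}$,
\[
C^{-1}e^{-\lambda_{1}t}\frac{\varphi_{1}(q)}{\varphi_{1}(q_{s})}\leqslant\Prob^{q}(\tau_{B}>t)\leqslant Ce^{-\lambda_{1}t}\frac{\varphi_{1}(q)}{\varphi_{1}(q_{s})}.
\]
The constants do not depend on the ball.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems~\ref{t.step2} and~\ref{t.quoted}, and the constants are independent of $B$ by scaling. Note that $\Phi_{t}=\Phi_{s^{2}}$ and $\lambda_{1}s^{2}\leqslant C$. Hence by (HK) the quantity $\Phi_{t}(q')^{2}$ is comparable to $p_{s^{2}}^{B}(q',q')$. The latter is at most $Cs^{-Q}$ on $B$. It is at least $cs^{-Q}$ on $B_{s/2}(q_{s})$, by domain monotonicity and scaling, because $\rho_{B}\geqslant s/2$ there. We now integrate (HK) in $q'$, over $B$ for the upper bound and over $B_{s/2}(q_{s})$ for the lower bound.
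\end{proof}

\begin{example}[Lie groups]
Left-invariant vector fields are analytic. So for any left-invariant structure of step two on a Lie group, all sufficiently small balls are inner uniform with the same constant. This covers the balls in $\operatorname{SU}(2)$ studied in \cite[Section 5]{CGT}.
\end{example}

\section{Balls in step three and higher}\label{s.step3}

In this section we show that the restriction on the step in Theorem~\ref{t.step2} and Corollary~\ref{c.step2} is necessary. The \emph{model filiform group} $\Fil_{k}$ of step $k\geqslant3$ is $\R^{k+1}$, with coordinates $(x,y_{0},\dots,y_{k-1})$ and the left-invariant orthonormal frame
\[
X=\partial_{x},\qquad Y=\partial_{y_{0}}+x\,\partial_{y_{1}}+\dots+x^{k-1}\partial_{y_{k-1}}.
\]
The group $\Fil_{3}$ is the Engel group.

\begin{theorem}[Failure in higher step]\label{t.step3}
Suppose that a Carnot group $\G$ retracts onto $\Fil_{k}$ for some $k\geqslant3$. Then no ball in $\G$ is inner uniform, and each of {\rm(HK)}, {\rm(BH)} and {\rm(PI)} fails for every ball.
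\end{theorem}

\begin{example}\label{ex.abelian}
The theorem applies to $\Fil_{k}$ and to its product with any Carnot group. It also applies, for every inner product on $V_{1}$, whenever $k\geqslant3$ and $\mathfrak a=W\oplus V_{2}\oplus\dots\oplus V_{k}$ is abelian for some hyperplane $W\subset V_{1}$. Indeed, let $X\perp W$ be a unit vector and let $\ell\in V_{k}^{*}$ be non-zero. As $V_{k}=\ad_{X}^{k-1}W$, we can normalize $\ell$ so that $\ell\circ\ad_{X}^{k-1}=\langle Y,\cdot\rangle$ on $W$ for a unit vector $Y\in W$. The vectors $X,Y$ generate a copy of $\Fil_{k}$, and a retraction is given by $\pi X=X$ and $\pi a=\ell(\ad_{X}^{k-j}a)\ad_{X}^{j-1}Y$ for $a\in\mathfrak a\cap V_{j}$.
\end{example}

Thus, among groups with such an abelian ideal, balls are inner uniform exactly when the step is at most two. We have not been able to prove this for all Carnot groups.

\begin{conjecture}
In every Carnot group of step at least three, balls are not inner uniform.
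\end{conjecture}

\subsection{A narrow window}
We regard $x$, $y:=y_{0}$, $z:=y_{1}$ and $w:=y_{2}$ as functions on $\G$ by composing with $\pi$. Along any horizontal curve, $\dot z=x\dot y$ and $\dot w=x^{2}\dot y$, and the speed is at least $(\dot x^{2}+\dot y^{2})^{1/2}$. For $|\alpha|<1$ and $|\theta|\leqslant1$ set
\[
P_{\alpha}(\theta)=\alpha+(1-\alpha)\theta^{2},\qquad I(\alpha)=\int_{0}^{1}\sqrt{1-P_{\alpha}(\theta)^{2}}\,d\theta,\qquad\kappa(\alpha)=3\big(4(1-\alpha)I(\alpha)^{2}\big)^{1/3}.
\]
Since $1-P_{\alpha}^{2}=(1-\alpha)(1-\theta^{2})(1+P_{\alpha})$ and $1+P_{\alpha}\geqslant1+\alpha$, the functions $I$ and $\kappa$ are positive and smooth on $(-1,1)$.

\begin{lemma}[Calibration]\label{l.calibration}
Suppose that at $q\in\G$ we have $x=0$, $y>0$ and $\omega:=w-z^{2}/y>0$. Then
\[
d(e,q)\geqslant\alpha y+\kappa(\alpha)\,\omega^{1/3}\quad\text{for all }|\alpha|<1.
\]
\end{lemma}

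\begin{proof}
Take a curve of length $L$ from $e$ to $q$, and let $[b-H,b+H]$ be the range of $x$ along it. Here $H>0$, because $w(q)>0$. Put $P=P_{\alpha}((x-b)/H)\in[-1,1]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.calibration}
L\geqslant\int P\dot y\,dt+\int\sqrt{1-P^{2}}\,|\dot x|\,dt.
\end{equation}
The first integral equals $\alpha y+(1-\alpha)H^{-2}(w-2bz+b^{2}y)$, evaluated at $q$. Minimizing in $b$, it is at least $\alpha y+(1-\alpha)H^{-2}\omega$. Since $x$ returns to its initial value, it covers its range at least twice. So the second integral is at least $4HI(\alpha)$. The inequality of arithmetic and geometric means, applied to $(1-\alpha)H^{-2}\omega$, $2HI(\alpha)$ and $2HI(\alpha)$, completes the proof.
\end{proof}

Let $\psi$ solve $\ddot\psi=-2\psi^{3}$ with $\psi(0)=0$ and $\dot\psi(0)=1$, so that $\dot\psi^{2}+\psi^{4}=1$. This function is odd and oscillates between $-1$ and $1$. Its least period $R$ satisfies $\psi(t+R/2)=-\psi(t)$. Define unit speed curves $\gamma_{\pm}:[0,R]\to\Fil_{k}\subset\G$ by
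\[
\gamma_{\pm}(0)=e,\qquad\dot\gamma_{\pm}=\mp\dot\psi\,X+\psi^{2}\,Y.
\]
At time $R$ we have $x=0$ and $y_{j}=\int_{0}^{R}(\mp\psi)^{j}\psi^{2}dt$, which vanishes for odd $j$. Hence the two curves end at the same point $q_{*}$. At $q_{*}$ we have $x=z=0$, while $y$ and $w$ take the values
\[
y_{*}=\int_{0}^{R}\psi^{2}dt>0,\qquad w_{*}=\int_{0}^{R}\psi^{4}dt>0.
\]
For the rest of this section $B=B_{R}(e)$.

\begin{lemma}[The window]\label{l.window}
We have $d(e,q_{*})=R$. There is $C_{1}$ such that, for all small $s>0$,
\[
q\in B,\quad x(q)=0,\quad d(q,q_{*})\leqslant s\qquad\Longrightarrow\qquad|y(q)-y_{*}|\leqslant C_{1}s^{3/2}.
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\int_{0}^{R}\dot\psi^{2}dt=2w_{*}$, whence $R=3w_{*}$. The substitution $\theta=\psi(t)$ gives $\int_{0}^{R}\dot\psi^{2}dt=4I(0)$, whence $2I(0)=w_{*}$. Therefore the smooth function $\phi(\alpha)=\alpha y_{*}+\kappa(\alpha)w_{*}^{1/3}$ satisfies $\phi(0)=R$. By Lemma~\ref{l.calibration}, $\phi(\alpha)\leqslant d(e,q_{*})\leqslant R$. It follows that $d(e,q_{*})=R$ and $\phi'(0)=0$. In particular $\phi(\alpha)\geqslant R-C\alpha^{2}$ for $|\alpha|\leqslant1/2$.

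Along a curve of length at most $s$ from $q_{*}$ we have $|x|\leqslant s$. So at $q$ we have $|y-y_{*}|\leqslant s$, $|z|\leqslant s^{2}$ and $|w-w_{*}|\leqslant s^{3}$, and consequently $|\omega-w_{*}|\leqslant2s^{3}$ for small $s$. Lemma~\ref{l.calibration} now gives, for $|\alpha|\leqslant1/2$,
\[
R>d(e,q)\geqslant R-C\alpha^{2}+\alpha(y(q)-y_{*})-Cs^{3}.
\]
We conclude by taking $\alpha=\pm s^{3/2}$.
\end{proof}

For small $r>0$ let $q_{\pm}=q_{\pm}(r):=\gamma_{\pm}(R-r)$. Then $x(q_{\pm})=\pm\psi(r)$ with $r/2\leqslant\psi(r)\leqslant r$. Since $\gamma_{\pm}$ are minimizers, $d(q_{\pm},q_{*})=r$ and $B_{r}(q_{\pm})\subset B$. Moreover,
\begin{equation}\label{e.inner}
d_{B}(q_{+},q_{-})\leqslant2r.
\end{equation}
Indeed, follow $\gamma_{+}$ from $q_{+}$ to $q_{*}$ and then $\gamma_{-}$ backwards to $q_{-}$. For $\theta<1$ the image of this curve under $\delta_{\theta}$ lies in $B$ and has length $2\theta r$. Its endpoints tend to $q_{\pm}$ as $\theta\to1$.

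Although $q_{+}$ and $q_{-}$ are close in the inner distance, the killed diffusion rarely passes from one side to the other.

\begin{lemma}\label{l.hitting}
Let $T$ be the hitting time of $\{x=0\}$, and let $\eta(r):=\max_{\pm}\Prob^{q_{\pm}(r)}(T<\tau_{B})$. Then $\eta(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
The process $(x,y)(g_{t})$ is a planar Brownian motion run at constant speed. So $T<\infty$ almost surely, and $y(g_{T})$ has a Cauchy density, bounded by $1/(\pi\psi(r))\leqslant1/r$. By left invariance and scaling, the law of $d(g_{0},g_{T})/\psi(r)$ does not depend on $r$. For fixed $K$ and small $r$, Lemma~\ref{l.window} gives
\[
\Prob^{q_{\pm}}(T<\tau_{B})\leqslant\Prob^{q_{\pm}}\big(d(g_{0},g_{T})>K\psi(r)\big)+2C_{1}(K+1)^{3/2}r^{1/2}.
\]
Let $r\to0$ and then $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.step3}}

\begin{proof}[Part 1: inner uniformity]
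Suppose that $B$ is $A$-inner uniform. By \eqref{e.inner} the corresponding curve from $q_{+}$ to $q_{-}$ has length at most $2Ar$. It meets $\{x=0\}$ at a point $q$ with $d(q,q_{*})\leqslant(2A+1)r$. Both arcs determined by $q$ have length at least $r/2$, so $\rho_{B}(q)\geqslant r/(2A)$.

Let $s=(2A+2)r$ and $q'=q\exp(3C_{1}s^{3/2}Y)$. For small $r$ we have $x(q')=0$ and $d(q',q_{*})\leqslant s$. Lemma~\ref{l.window} applied to $q$ shows that $y(q')-y_{*}\geqslant2C_{1}s^{3/2}$. By the same lemma $q'\notin B$. Hence $r/(2A)\leqslant3C_{1}s^{3/2}$, which is false for small $r$.
\end{proof}

\begin{proof}[Part 2: heat kernel estimates]
The diffusion must hit $\{x=0\}$ in order to change sides. By the strong Markov property,
\begin{equation}\label{e.markov}
p_{t}^{B}(q_{\pm},q')=\E^{q_{\pm}}\big[\mathbf{1}_{\{T<t\wedge\tau_{B}\}}\,p_{t-T}^{B}(g_{T},q')\big]\quad\text{if }\pm x(q')<0.
\end{equation}
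Together with \eqref{e.gauss} this gives $p_{r^{2}}^{B}(q_{+},q_{-})\leqslant C\eta(r)r^{-Q}$. On the other hand $B_{r}(q_{\pm})\subset B$, so that $p_{r^{2}}^{B}(q_{\pm},q_{\pm})\geqslant r^{-Q}p_{1}^{B_{1}(e)}(e,e)$. Therefore
\[
\frac{p_{r^{2}}^{B}(q_{+},q_{-})^{2}}{p_{r^{2}}^{B}(q_{+},q_{+})\,p_{r^{2}}^{B}(q_{-},q_{-})}\longrightarrow0\quad\text{as }r\to0.
\]
By \eqref{e.inner}, property (HK) would bound this ratio from below. Note that this excludes (HK) for every choice of the factors $\Phi_{t}$.
\end{proof}

\begin{proof}[Part 3: the boundary Harnack principle]
By \eqref{e.inner}, as $r\to0$ the points $q_{+}(r)$ and $q_{-}(r)$ converge to the same $\zeta\in\widetilde B\setminus B$, and $d_{B}(\zeta,q_{\pm}(r))=r$. Suppose that (BH) holds with constant $K$, and let $L=2K+1$. The functions $u_{\pm}=\mathcal{G}^{B}(\cdot,q_{\pm}(Lr))$ are positive and harmonic in $D_{2Kr}(\zeta)$, with weak zero boundary values.

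The ball of radius $Lr$ around $q_{\pm}(Lr)$ lies in $B$, and $q_{\pm}(r)$ is at distance $(L-1)r$ from its center. By domain monotonicity and scaling, $u_{\pm}(q_{\pm}(r))\geqslant cr^{2-Q}$ with $c>0$ independent of $r$. Integrating \eqref{e.markov} in $t$ and using \eqref{e.gauss}, we get $u_{\mp}(q_{\pm}(r))\leqslant C\eta(r)r^{2-Q}$. Hence
\[
\frac{u_{+}(q_{+})\,u_{-}(q_{-})}{u_{+}(q_{-})\,u_{-}(q_{+})}\longrightarrow\infty\quad\text{as }r\to0,
\]
which contradicts (BH) with $s=2r$.
\end{proof}

\begin{proof}[Part 4: the Poincar\'e inequality]
Fix $K$, and let $s=(3K+2)r$ and $a=2C_{1}s^{3/2}$. Let $\chi(t)$ equal $0$ for $t\leqslant a$, equal $1$ for $t\geqslant r/4$, and be affine in $\log t$ in between. Set
\[
u=\operatorname{sgn}(x)\,\chi\Big(\sqrt{x^{2}+(y-y_{*})^{2}}\Big).
\]
By Lemma~\ref{l.window}, $u$ vanishes near every point of $B\cap B_{s}(q_{*})\cap\{x=0\}$. So it is locally Lipschitz, with bounded gradient, in $B\cap B_{s}(q_{*})$. We multiply it by a cutoff supported in $B_{s}(q_{*})$ and equal to one on $B_{s-r}(q_{*})\supset D_{3Kr}(q_{+})$. The result belongs to $W^{1,2}(B)$.

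By Fubini's theorem and scaling, the image of $\mu|_{B_{s}(q_{*})}$ under $(x,y)$ has density at most $Cs^{Q-2}$. Therefore
\[
r^{2}\int_{D_{3Kr}(q_{+})}|\nabla u|^{2}d\mu\leqslant\frac{Cr^{2}s^{Q-2}}{\log(r/4a)}=o(r^{Q}).
\]
However, $u=\pm1$ on the balls $B_{r/4}(q_{\pm})$, and these lie in $D_{3r}(q_{+})$ by \eqref{e.inner}. So the left-hand side of (PI) for $D_{3r}(q_{+})$ is at least $cr^{Q}$, and (PI) fails.
\end{proof}

\section{Uniformity and Sobolev extensions}\label{s.uniform}

We now turn to the second ingredient of uniformity, which is quasiconvexity. The main results are Theorems~\ref{t.nonuniform} and~\ref{t.sol}.

\subsection{Carnot groups}
Let $\K$ be the Carnot group of step two given by $\R\times\R^{2}\times\R^{2}$ with the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$ and the orthonormal frame
\[
X=\partial_{x},\qquad Y_{j}=\partial_{y_{j}}+x\,\partial_{z_{j}},\quad j=1,2.
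\]
A domain $\Ucal\subset\G$ is a \emph{$W^{1,p}$-extension domain} if there is $C$ such that every $u\in W^{1,p}(\Ucal)$ has an extension to $\G$ with norm at most $C\|u\|_{W^{1,p}(\Ucal)}$.

\begin{theorem}[Failure of uniformity]\label{t.nonuniform}
Let $\G$ be the group $\K$, or any Carnot group of rank two and step three. Then balls in $\G$ are not quasiconvex, and hence not uniform. They are not $W^{1,p}$-extension domains for any $1<p\leqslant\infty$.

Balls also fail to be quasiconvex in every Carnot group that retracts onto one of these groups, for example in every free Carnot group of step three.
\end{theorem}

By a \emph{horofunction} we mean a locally uniform limit of functions $d(g_{j},\cdot)-R_{j}$, where $g_{j}\in\G$ and $R_{j}\in\R$. Horofunctions are $1$-Lipschitz, and locally uniform limits of horofunctions are horofunctions. Let $f=d(e,\cdot)$ and $q\in\G$. By the Arzel\`a--Ascoli theorem the functions
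\[
g\longmapsto\frac{f(q\,\delta_{r}g)-f(q)}{r}=d(\delta_{1/r}q^{-1},g)-\frac{f(q)}{r}
\]
converge to a horofunction along some sequence $r\to0$. We call the limit a \emph{blow-up} of $f$ at $q$.

\begin{lemma}\label{l.slit}
Let $X\in V_{1}$ be a unit vector, and let $x:\G\to\R$ be the corresponding first layer coordinate. If $-|x|$ is a horofunction, then balls are neither quasiconvex nor $W^{1,p}$-extension domains for $1<p\leqslant\infty$.
\end{lemma}

\begin{proof}
Choose $\eta_{j}\to0$ and $K_{j}\to\infty$ such that $\big|d(g_{j},\cdot)-R_{j}+|x|\big|<\eta_{j}$ on $B_{K_{j}}(e)$. Necessarily $R_{j}\to\infty$. Within $B_{K_{j}}(e)$, the ball $\Ucal_{j}=B_{R_{j}-\eta_{j}}(g_{j})$ misses $\{x=0\}$ and contains $\{|x|\geqslant2\eta_{j}\}$. So the points $\exp(\pm X)$ are at distance $2$, while their inner distance in $\Ucal_{j}$ is at least $K_{j}-1$. As all balls are similar, none is quasiconvex.

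Let $\chi\in C_{c}^{\infty}(B_{2}(e))$ take values in $[0,1]$ and equal one on $B_{1}(e)$. For large $j$ the function $\chi\mathbf{1}_{\{x>0\}}$ is smooth in $\Ucal_{j}$, with $W^{1,p}(\Ucal_{j})$-norm bounded in $j$. Suppose that balls are extension domains. By scaling, and since $R_{j}\to\infty$, this function has extensions $u_{j}$ from $\Ucal_{j}$ with $\|\nabla u_{j}\|_{L^{p}(\G)}$ bounded. After truncation $0\leqslant u_{j}\leqslant1$, and $u_{j}\to\mathbf{1}_{\{x>0\}}$ almost everywhere in $B_{1}(e)$. As $p>1$, weak compactness gives $X\mathbf{1}_{\{x>0\}}\in L^{p}(B_{1}(e))$. But this distribution is a non-zero measure on $\{x=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.nonuniform}]
We verify the hypothesis of Lemma~\ref{l.slit} in each case.

(1) \emph{The group $\K$.} Consider a curve, parametrized by $[0,1]$, from $e$ to $(0,y,z)$ with $y\neq0$. Let $\bar x$ be the mean of $x(t)$. Then $z-\bar xy=\int_{0}^{1}(x(t)-\bar x)(\dot y(t)-y)\,dt$. Since $x(0)=x(1)$, Wirtinger's inequality gives
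\[
4\pi|z-\bar xy|\leqslant2\|\dot x\|_{2}\|\dot y-y\|_{2}\leqslant\|\dot x\|_{2}^{2}+\|\dot y\|_{2}^{2}-|y|^{2}.
\]
Bounding $|z-\bar xy|$ below by the distance from $z$ to the line $\R y$, we obtain
\begin{equation}\label{e.K}
f(0,y,z)\geqslant\Lambda(y,z):=\Big(|y|^{2}+4\pi\frac{|z_{1}y_{2}-z_{2}y_{1}|}{|y|}\Big)^{1/2}.
\end{equation}
For $a>0$ consider the two horizontal curves from $e$ with
\[
x=\pm\sin t,\qquad y_{1}=\pm(1-\cos t),\qquad y_{2}=at,\qquad0\leqslant t\leqslant2\pi.
\]
Both end at $q^{a}=(0,(0,2\pi a),(\pi,0))$ and have length $2\pi\sqrt{1+a^{2}}=\Lambda(q^{a})$. So they are minimizers. Their final directions are $\nu_{\pm}=(\pm1,0,a)/\sqrt{1+a^{2}}$.

Let $h_{a}$ be a blow-up of $f$ at $q^{a}$. By Proposition~\ref{p.regularity}(1) and homogeneity, $f$ is Lipschitz in coordinates near $q^{a}$. Hence $h_{a}$ does not depend on $z$, and it is a $1$-Lipschitz function of $\xi=(x,y)\in\R^{3}$. Following the two minimizers backwards we find $h_{a}(-t\nu_{\pm})=-t$ for $t\geqslant0$. Therefore
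\[
h_{a}(\xi)\leqslant\lim_{t\to\infty}\big(|\xi+t\nu_{\pm}|-t\big)=\langle\xi,\nu_{\pm}\rangle.
\]
The function $\Lambda$ is smooth near $q^{a}$, and at that point $\partial_{y_{1}}\Lambda=0$ and $\partial_{y_{2}}\Lambda=a/\sqrt{1+a^{2}}$. So \eqref{e.K} gives $h_{a}(0,y)\geqslant ay_{2}/\sqrt{1+a^{2}}$. A subsequential limit $h$ of $h_{a}$ as $a\to0$ is thus a horofunction with $h\leqslant-|x|$ everywhere and $h\geqslant0$ on $\{x=0\}$. Being $1$-Lipschitz, it equals $-|x|$.

(2) \emph{Rank two and step three.} There is an orthonormal basis $X,Y$ of $V_{1}$ such that $V=[X,[X,Y]]\neq0$, and $[Y,[X,Y]]$ is either zero or linearly independent of $V$. In both cases $X\mapsto-X$, $Y\mapsto Y$ defines an isometric automorphism $\sigma$. It fixes every point of the horizontal line $\{\exp(V+tY):t\in\R\}$. Let $q$ be a point of this line at which $f$ is minimal.

Abnormal curves from $e$ stay in $\exp V_{1}$. Indeed, along a unit speed abnormal curve with control $v$, the covector $\lambda$ annihilates $X$ and $Y$, and therefore $[X,Y]$. Differentiating once more gives $v_{1}\lambda[X,[X,Y]]+v_{2}\lambda[Y,[X,Y]]=0$. The two coefficients are constant and not both zero, so $v$ stays on a fixed line.

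The distance is locally semiconcave in any open set whose points are reached only by non-abnormal minimizers, see \cite{CR} and \cite[Theorem 5.9]{FR}. Since $q\notin\exp V_{1}$, the function $f$ is semiconcave near $q$. By \cite[Theorem 3.3.6]{CS}, the directional derivatives of a semiconcave function are given by the minimum over limits of its differentials at points of differentiability. At such points $(Xf)^{2}+(Yf)^{2}=1$. So the blow-up of $f$ at $q$ has the form
\[
h=\min_{\nu\in N}(\nu_{1}x+\nu_{2}y)
\]
for a non-empty compact subset $N$ of the unit circle, where $x,y$ are the first layer coordinates. By the choice of $q$ we have $h(\exp(\pm Y))\geqslant0$, which forces $N\subset\{(\pm1,0)\}$. As $h\circ\sigma=h$, both signs occur, and $h=-|x|$.

(3) \emph{Retracts.} If $\G$ retracts onto $\G'$, then $\pi$ fixes $\G'$, maps the unit ball of $\G$ onto that of $\G'$, and does not increase lengths. So quasiconvexity of balls passes from $\G$ to $\G'$. A free group of step three retracts onto the subgroup generated by two orthonormal generators.
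\end{proof}

\subsection{A contact Lie group}
Uniformity does not pass from a tangent cone to small balls. Consider $\R^{3}$ with the orthonormal frame
\[
X=\partial_{x},\qquad Y=\cosh x\,\partial_{y}+\sinh x\,\partial_{z}.
\]
This is a left-invariant contact structure on the group $\operatorname{SH}(2)$ of motions of the Minkowski plane, and its tangent cone is the Heisenberg group. Its minimizers are described in \cite{BSB}; we find the ones we need directly.

\begin{theorem}\label{t.sol}
No ball in $\operatorname{SH}(2)$ is quasiconvex. Thus its small balls are inner uniform but not uniform.
\end{theorem}

\begin{proof}
For $H,\beta>0$ set
\[
P_{H}(x)=\frac{\sinh x}{\sinh H},\qquad J(H)=\int_{0}^{H}\sqrt{1-P_{H}^{2}}\,dx,\qquad\Psi(\beta)=\min_{H>0}\Big(\frac{\beta}{\sinh H}+4J(H)\Big).
\]
The function $\Psi$ is a concave increasing bijection of $(0,\infty)$. Take a curve with control $v$ from $0$ to $(0,y,z)$, where $z>|y|$, and let $[b-H,b+H]$ be the range of $x$. Then
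\[
\int\sinh(x-b)\,v_{2}\,dt=z\cosh b-y\sinh b\geqslant\sqrt{z^{2}-y^{2}}.
\]
We use \eqref{e.calibration} with $P=P_{H}(x-b)$ and with $v_{2}$ in place of $\dot y$. This gives
\begin{equation}\label{e.sol}
d\big(0,(0,y,z)\big)\geqslant\Psi\big(\sqrt{z^{2}-y^{2}}\big).
\end{equation}

Let $H$ attain the minimum in $\Psi(\beta)$. Differentiating in $H$, we find
\[
\beta=4\sinh H\int_{0}^{H}\frac{P_{H}^{2}}{\sqrt{1-P_{H}^{2}}}\,dx.
\]
Consider the two unit speed curves from $0$ with $v_{2}=P_{H}(x)$ along which $x$ runs through $0,\pm H,\mp H,0$. By symmetry and the last identity, both end at $(0,0,\beta)$. They give equality in the calibration, so they are minimizers of length $\Psi(\beta)$. Their second halves lie on opposite sides of $\{x=0\}$.

Now let $B$ be the ball of radius $\Psi(\beta)$ around $0$, and let $q=(0,0,\beta+s^{2})$ with $s$ small. By concavity $d(0,q)\leqslant\Psi(\beta)+Cs^{2}$. Going back a distance $2Cs^{2}$ along the two minimizers to $q$, we find points $q_{\pm}\in B$ on opposite sides of $\{x=0\}$ with $d(q_{+},q_{-})\leqslant4Cs^{2}$.

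A point of $\{x=0\}$ within distance $cs$ of $q$ satisfies $|y|\leqslant2cs$ and $z\geqslant\beta+(1-2c^{2})s^{2}$. If $c=c(\beta)$ is small, then $z^{2}-y^{2}\geqslant\beta^{2}$, and by \eqref{e.sol} this point is not in $B$. Hence $d_{B}(q_{+},q_{-})\geqslant cs-2Cs^{2}$, and the result follows as $s\to0$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{p.regularity}}\label{s.appendix}

We use the conventions of Section~\ref{s.rescale}. Part (1) follows the second order argument of \cite{AL}. The use of analyticity to obtain horizontal semiconcavity, as in part (3), is due to \cite{BR}. Our task is to keep all constants independent of $\varepsilon$.

The endpoint map $\End(u)=0\cdot u$ is smooth on $\{\|u\|_{2}<5\}\subset L^{2}([0,1];\R^{m})$, with uniformly bounded first and second differentials. For $f(q)<3$ we have
\[
F(q)=\min\{\tfrac12\|u\|_{2}^{2}:\End(u)=q\},
\]
and a minimizer satisfies $|u(t)|=f(q)$. Given such a control, let $P_{t,1}$ be the flow of $\sum u_{i}X_{i}$ from time $t$ to time $1$, and let $Y_{i}^{t}=(P_{t,1})_{*}X_{i}$. Near $q$ we have $\|Y_{i}^{t}-X_{i}\|_{C^{1}}\leqslant C(1-t)$. We recall from \cite[Chapter 8]{ABB} that
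\begin{align*}
D_{u}\End(v)&=\int_{0}^{1}\sum_{i}v_{i}(t)Y_{i}^{t}(q)\,dt,\\
D_{u}^{2}\End(v,v)&=\iint_{s<t}\sum_{i,j}v_{i}(s)v_{j}(t)[Y_{i}^{s},Y_{j}^{t}](q)\,ds\,dt\quad\text{for }v\in\ker D_{u}\End.
\end{align*}

\begin{proof}[Proof of (1)]
A covector $\lambda$ is a proximal subgradient of $F$ at $q$ if, for some $\sigma$, the function $\phi=F(q)+\lambda(\cdot-q)-\sigma|\cdot-q|^{2}$ lies below $F$ near $q$. A continuous function on an open convex set is $C$-Lipschitz if all its proximal subgradients have norm at most $C$, see \cite[Chapter 1, Theorem 7.3]{CLSW}. So it is enough to bound $\lambda$.

A minimizer $u$ for $q$ is a local minimum of $\frac12\|\cdot\|_{2}^{2}-\phi\circ\End$. The first order condition reads
\begin{equation}\label{e.first}
u_{i}(t)=\lambda Y_{i}^{t}(q),
\end{equation}
and at $t=1$ it gives $|\lambda X_{i}(q)|\leqslant3$. The second order condition gives $\lambda D_{u}^{2}\End(v,v)\leqslant\|v\|_{2}^{2}$ for $v\in\ker D_{u}\End$.

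Fix $i\neq j$ and $\eta\in(0,1)$. Consider controls supported in $[1-\eta,1]$ whose only non-zero components are given there by
\[
v_{i}(t)+\mathrm{i}\,v_{j}(t)=\sum_{l=1}^{n+1}c_{l}\,e^{2\pi\mathrm{i}l(t-1)/\eta},\qquad c_{l}\in\R,\quad\sum c_{l}^{2}=1.
\]
As $D_{u}\End$ has rank at most $n$, one of these controls lies in its kernel. For this control $\|v\|_{2}^{2}=\eta$, $\|v\|_{1}\leqslant\eta$, and
\[
\mathcal{A}:=\iint_{s<t}\big(v_{i}(s)v_{j}(t)-v_{j}(s)v_{i}(t)\big)ds\,dt=\sum_{l}\frac{c_{l}^{2}\eta^{2}}{2\pi l}\geqslant\frac{\eta^{2}}{2\pi(n+1)}.
\]
The second order condition yields $\mathcal{A}\,\lambda[X_{i},X_{j}](q)\leqslant\eta+C\eta^{3}|\lambda|$. Exchanging $i$ and $j$, we get $|\lambda[X_{i},X_{j}](q)|\leqslant C/\eta+C\eta|\lambda|$. For a small fixed $\eta$, \eqref{e.span} now gives $|\lambda|\leqslant C$.
\end{proof}

\begin{proof}[Proof of (2)]
By (1), $F$ is differentiable at almost every $q\in\{f<3\}$, and there $\lambda=dF(q)$ is bounded. A minimizer $u$ for $q$ minimizes $\frac12\|\cdot\|_{2}^{2}-F\circ\End$, so \eqref{e.first} holds again. Thus $\lambda_{t}=P_{t,1}^{*}\lambda$ is a normal extremal: it solves the Hamiltonian system of $\frac12\sum(\lambda X_{i})^{2}$, and $u_{i}=\lambda_{t}X_{i}$. Moreover $|\lambda_{t}|\leqslant C$.

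The generator $E=q'\cdot\partial_{q'}+2q''\cdot\partial_{q''}$ of the dilations vanishes at $0$ and satisfies $[X_{i},E]=X_{i}+O(\varepsilon)$ on $\Omega$. Hence
\[
EF(q)=\int_{0}^{1}\frac{d}{dt}(\lambda_{t}E)\,dt=\int_{0}^{1}\sum_{i}u_{i}\,\lambda_{t}[X_{i},E]\,dt=f(q)^{2}+O(\varepsilon).
\]
For small $\varepsilon_{0}$ we get $EF\geqslant1/100$ almost everywhere in $\{1/8<f<3\}$. By Fubini's theorem and continuity, $F$ grows at rate at least $1/100$ along every orbit of $E$ in this open set. By \eqref{e.ballbox}, for $q\in S$ and small $c_{0}$ the points $\delta_{e^{-s}}q$, $0\leqslant s\leqslant c_{0}$, remain in this set.
\end{proof}

\begin{proof}[Proof of (3)]
We approximate $q\in S$ by points of differentiability and pass to a limit of initial covectors. This shows that $q$ is the endpoint of a minimizing normal extremal with $|\lambda_{0}|\leqslant C$. Its control $u$ satisfies \eqref{e.first}. We claim that, for every covector $\vartheta$ at $q$,
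\begin{equation}\label{e.observability}
\sum_{i}|\vartheta X_{i}(q)|^{2}\leqslant C\int_{0}^{1}\sum_{i}|\vartheta Y_{i}^{t}(q)|^{2}dt=C\|(D_{u}\End)^{*}\vartheta\|_{2}^{2}.
\end{equation}

Let $\Theta$ be the compact set of parameters $\theta=(\varepsilon,\lambda_{0},\vartheta)$ such that $0\leqslant\varepsilon\leqslant\varepsilon_{0}$, $|\lambda_{0}|\leqslant C$, $|\vartheta|=1$, and the normal extremal with initial covector $\lambda_{0}$ has speed in $[1/4,2]$. For this extremal, minimizing or not, let $q$ be its endpoint and put $h_{i}(t,\theta)=\vartheta Y_{i}^{t}(q)$. We have to show that $|h(1,\theta)|\leqslant C\|h(\cdot,\theta)\|_{2}$ on $\Theta$.

In the contact case the limit fields $X_{i}^{0}$ span a contact distribution, which has no non-constant abnormal curves. So $h(\cdot,\theta)\not\equiv0$ when $\varepsilon=0$. After decreasing $\varepsilon_{0}$, the claim follows by compactness.

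In the analytic case each $h_{i}$ is analytic in $(t,\theta)$. Fix $\theta_{0}\in\Theta$. The ring of analytic germs at $(1,\theta_{0})$ is Noetherian, so the ideals generated by $h_{i},\partial_{t}h_{i},\dots,\partial_{t}^{l}h_{i}$ stabilize. Hence for some $N\geqslant1$ and $\eta>0$,
\[
\partial_{t}^{N}h_{i}=\sum_{l<N}A_{l}(t,\theta)\,\partial_{t}^{l}h_{i}\quad\text{for }t\in[1-\eta,1]\text{ and }\theta\text{ near }\theta_{0},
\]
with analytic coefficients $A_{l}$. The $L^{2}[1-\eta,1]$-norm of a solution of this linear equation is continuous in $\theta$ and in the Cauchy data at $t=1$. It is positive when the data have norm one. Thus $|h_{i}(1,\theta)|\leqslant C\|h_{i}(\cdot,\theta)\|_{2}$ near $\theta_{0}$, and compactness of $\Theta$ proves \eqref{e.observability}.

Now let $v$ be a control with $\|v\|_{1}<c_{0}$. By \eqref{e.observability} and duality there is $v'\in L^{2}$ with
\[
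D_{u}\End(v')=\sum_{i}\bar v_{i}X_{i}(q),\qquad\|v'\|_{2}\leqslant C|\bar v|\leqslant C\|v\|_{1}.
\]
Both $\End(u+v')$ and $q\cdot v$ equal $q+\sum\bar v_{i}X_{i}(q)+O(\|v\|_{1}^{2})$. For small $c_{0}$, by \eqref{e.ballbox}, they lie in a Euclidean ball around $q$ contained in $\{f<3\}$. By \eqref{e.first} we have $\langle u,v'\rangle_{L^{2}}=\lambda D_{u}\End(v')=\langle u(1),\bar v\rangle$. Using (1), we obtain
\[
F(q\cdot v)\leqslant\tfrac12\|u+v'\|_{2}^{2}+C\|v\|_{1}^{2}\leqslant F(q)+\langle u(1),\bar v\rangle+C_{0}\|v\|_{1}^{2}.
\]
This is (3) with $\nu=u(1)/f(q)$.
\end{proof}

\end{document}
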